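\documentclass[a4paper,aps,pra,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nb}{\bar n}

\begin{document}
\title{On the entanglement that survives linear amplification of EPR light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-mode squeezed light with $\nb$ photons per beam is sent through two independent linear amplifiers of gain $G$. With vacuum idlers the output is separable for all $G\ge2$. We optimize the idler states and prove that the distillable entanglement is then $\log\min(\sqrt{\nb},\nb/G)$, up to an error $O(\log\nb/\log G)$, for $2\le G\le\nb$. Thus a strong amplifier can keep half of the entanglement, and no more, up to the gain $\sqrt{\nb}$. For $\sqrt{\nb}\ll G\ll\nb$ the optimum is $\log(4\nb/eG)+o(1)$. A finite fraction survives at every fixed $G>2$, while $G=2$ always destroys the entanglement.
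\end{abstract}

\maketitle

\section{Introduction}

The noise of a linear amplifier \cite{Caves} is especially harmful to entangled light. If both beams of an EPR pair pass through ordinary phase-insensitive amplifiers, they become separable at the gain $G=2$, however strong the squeezing \cite{AC,FZ}. Gorbachev and Trubilko \cite{GT} avoided this with two interactions for which the relative position $Q$ and the total momentum $P$ are integrals of motion. The power of the beams can then grow while the EPR correlations stay unchanged. Both schemes, however, act on the two beams jointly. They also commute with the displacements generated by $Q$ and $P$, so a signal carried by such a displacement passes with unit gain.

Two other approaches have been developed since. One changes the signal. Certain non-Gaussian states remain entangled at any gain \cite{NMC,SIS,FZ,FT}, but we shall see that with vacuum idlers the surviving amount tends to zero as $G$ grows. The other changes the idle port of the device \cite{Lami}. The closest work is that of Wang and Jiang \cite{WJ}. They showed that an ideal Gottesman--Kitaev--Preskill (GKP) state \cite{GKP} in this port lets a matched code pass perfectly through a beam splitter, and they noted the extension to two-mode squeezers. Voss {\it et al.} \cite{Voss} used finite combs of infinitely squeezed peaks for the same purpose. For a pure idler and unlimited signal energy, GKP codes achieve the rate $\log[G/(G-1)]$ \cite{ZJ}, which vanishes at high gain. The converse bounds of Ref.~\cite{Lim} depend on the energy of the idler. To our knowledge, the optimal trade-off between gain and entanglement has not been found.

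Here we determine it for ordinary EPR light and separate amplifiers with true gain. We keep the idea of conserved operators from Ref.~\cite{GT}, but apply it to the periodic functions $\exp(i\gamma Q)$. The protection of such functions by a comb idler is the mechanism of Refs.~\cite{WJ,Voss}. To cover all gains, including the integer ones, we use combs with several random periods, in the spirit of real interference alignment in classical networks \cite{EO,MOK}. The matching upper bounds hold for idlers of any finite energy.

Section II describes the model and states the results. The lower bounds are derived in Sec.~III and the upper bounds in Sec.~IV.

\section{Squeezed light and linear amplifiers}

We write $a=(x+ip)/\sqrt2$ with $[x,p]=i$, and take logarithms to base 2. The symbols $S$, $H$ and $h$ denote von Neumann, Shannon and differential entropies. The function
\[
g(n)=(n+1)\log(n+1)-n\log n
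\]
is the largest entropy of a mode with $n$ photons on average. It is also the largest entropy of a nonnegative integer variable with mean $n$. It is increasing and concave, and $\log n\le g(n)\le\log n+2$ for $n\ge1$.

The EPR light is the two-mode squeezed vacuum $\rho_0$. In this centred Gaussian state the quadratures
\begin{equation}\label{quad}
Q=x_1-x_2,\quad P=p_1+p_2,\quad x_1+x_2,\quad p_1-p_2
\end{equation}
are uncorrelated. Their variances are $\delta,\delta,1/\delta,1/\delta$, where $\delta=e^{-2r}$; in the vacuum all four equal 1. Each beam has $\nb=\sinh^2r$ photons, so that $4\nb\le1/\delta\le4\nb+2$. The entanglement is $g(\nb)$.

Beam $\alpha=1,2$ meets an idler $b_\alpha$ in a parametric amplifier,
\begin{equation}\label{amp}
\begin{split}
c_\alpha&=\sqrt G\,a_\alpha+\sqrt{G-1}\,b_\alpha^\dagger,\\
d_\alpha&=\sqrt G\,b_\alpha+\sqrt{G-1}\,a_\alpha^\dagger,
\end{split}
\end{equation}
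and $d_\alpha$ is discarded. With an arbitrary idler state, this is the general amplifier whose added noise is independent of the signal \cite{CCJP}. Devices with signal-dependent noise \cite{Chia} are not considered.

Let $\sigma$ be the state of the idlers and $\rho$ the state of $c_1,c_2$. Let $E_D$ be the entanglement distillable by local operations and classical communication (LOCC). Our object is
\begin{equation}
\cE(G,\nb)=\sup_{\sigma=\sigma_1\otimes\sigma_2}E_D(\rho),
\end{equation}
where the idlers are independent and have finite energy. We prove three statements.

{\it A. General law.} Put $L=\log\min(\sqrt{\nb},\nb/G)$. For all $2\le G\le\nb$,
\begin{equation}\label{A}
L-6-6\,\frac{\log\nb}{\log G}\le\cE\le L+2.
\end{equation}
In particular, $\cE/L\to1$ whenever $G\to\infty$ and $\nb/G\to\infty$. For $G\ge\nb^{\kappa}$ with fixed $\kappa>0$, the error is bounded.

{\it B. High gain.} If $G^2/\nb\to\infty$ and $G/\nb\to0$, then
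\begin{equation}\label{B}
\cE=\log\frac{4\nb}{eG}+o(1).
\end{equation}
Each further 3 dB thus costs one ebit. Entangled idlers do no better in this regime.

{\it C. Fixed gain.} At $G=2$ the output is separable for all independent idlers. If $G>2$ is fixed and $N$ is the largest integer smaller than $G$, then
\begin{equation}\label{C}
\liminf_{\nb\to\infty}\frac{\cE}{g(\nb)}\ge\frac12-\frac{11}{8\log N+20}\ge\frac3{28},
\end{equation}
and the upper limit is at most $1/2$.

The case $G=2$ can be settled at once. By (\ref{amp}), the characteristic functions obey
\begin{equation}\label{chi}
\chi_\rho(\xi)=\chi_{\rho_0}(\sqrt G\,\xi)\,\chi_{\sigma^T}(\sqrt{G-1}\,\xi),
\end{equation}
where $T$ is transposition in the position basis. The first factor is the Fourier transform of a Gaussian probability density. For $G=2$, therefore, $\rho$ is the product state $\sigma_1^T\otimes\sigma_2^T$ displaced at random, and it is separable.

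For the rest we use three known bounds. If LOCC turn one copy of $\rho$ into a state of $RB$ with $R$ finite-dimensional, the hashing inequality \cite{DW} gives
\begin{equation}\label{hash}
E_D(\rho)\ge S(B)-S(RB).
\end{equation}
It extends to an oscillator $B$ by truncation and the continuity of conditional entropy \cite{AF}. For any extension of $\rho$ by a system $K$ \cite{CW,Sh}, and for any separable state $\omega$ \cite{VP,PLOB},
\begin{equation}\label{conv}
E_D(\rho)\le\tfrac12I(c_1\!:\!c_2|K),\qquad E_D(\rho)\le S(\rho\Vert\omega).
\end{equation}

\section{Amplification with comb idlers}

After the amplifiers the EPR operators become
\begin{equation}\label{out}
\begin{split}
Q'&=\sqrt G\,Q+\sqrt{G-1}\,(x_{b_1}-x_{b_2}),\\
P'&=\sqrt G\,P-\sqrt{G-1}\,(p_{b_1}+p_{b_2}).
\end{split}
\end{equation}
They commute, and their first terms have variance $\nu=G\delta$.

Choose integers $l,M\ge1$ and real numbers $\gamma=(\gamma_1,\dots,\gamma_l)$ that are linearly independent over the rationals. Let $\ket f$ be a normalized state whose momentum wave function is smooth and supported in $[-\eta,\eta]$. Both idlers are prepared in the comb
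\begin{equation}\label{comb}
\sum_{\mu\in\{1,\dots,M\}^l}s_{\mu_1}\cdots s_{\mu_l}\,e^{i\sqrt{G-1}\,(\mu\cdot\gamma)x}\ket f,
\end{equation}
where $s_k=\sqrt{2/(M+1)}\,\sin[\pi k/(M+1)]$. This state has finite energy.

For small $\eta$, the packets with $\mu\in\{0,\dots,M+1\}^l$ have disjoint momentum supports. Hence (\ref{comb}) is normalized, and the mean of $\exp(\pm i\sqrt{G-1}\,\gamma_jx)$ in it equals $\sum_ks_ks_{k+1}=\cos[\pi/(M+1)]$. It follows that
\begin{equation}\label{u}
\begin{split}
u_j&\equiv\mean{|e^{i\gamma_jQ'}-1|^2}=2-2e^{-\nu\gamma_j^2/2}\cos^2\frac{\pi}{M+1}\\
&\le\nu\gamma_j^2+2\pi^2/M^2.
\end{split}
\end{equation}
For large $M$ the idlers leave the operators $\exp(i\gamma_jQ')$ almost free of noise. These operators play the role of the integrals of motion.

The momentum $P'$ is distributed as $Z-(G-1)\,m\cdot\gamma$, up to an independent term of order $\eta$. Here $Z$ is a centred Gaussian variable of variance $\nu$, whose density we call $\varphi$. The random vector $m\in\{2,\dots,2M\}^l$ is the sum of the labels $\mu$ of the two idlers and is independent of $Z$.

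To extract the entanglement, use $\rho$ for unit-gain teleportation \cite{BK}. The teleported mode undergoes $x\to x-Q'$, $p\to p+P'$. This is a random displacement by $(-q,q')$, where $(q,q')$ has the joint distribution of $Q'$ and $P'$.

The sender takes a register $R$ with basis $\ket k$, $k\in\{0,\dots,N-1\}^l$, in the uniform superposition, and a mode $B$ in the state $\ket f$. The sender applies
\[
W=\sum_k\ket k\bra k\otimes e^{i(k\cdot\gamma)x}
\]
and teleports $B$. Call the resulting state $\tau$, and let a bar denote dephasing of $R$ in its basis. Then
\begin{equation}\label{split}
S(B)-S(RB)=S(\tau\Vert\bar\tau)-S(R|B)_{\bar\tau}.
\end{equation}

To bound the first term, apply $W^\dagger$, which commutes with the dephasing, and trace out $B$. Conjugation by $W$ multiplies the displacement by the phase $\exp(iq\,k\cdot\gamma)$. The register is therefore left in the state $\Gamma$ with entries $N^{-l}\,\E\exp[iq(k-k')\cdot\gamma]$. Let $\Gamma_j$ be its marginal on the digit $k_j$. Monotonicity of relative entropy and subadditivity give
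\[
S(\tau\Vert\bar\tau)\ge S(\Gamma\Vert\bar\Gamma)\ge l\log N-\sum_jS(\Gamma_j).
\]

The second term of (\ref{split}) is at most $H(k|Y)$, where $Y$ is the measured momentum of $B$. As $\eta\to0$, the joint law of $k$ and $Y$ converges in total variation to that given by
\begin{equation}
Y=y_v+Z,\qquad y_v=[k-(G-1)m]\cdot\gamma,
\end{equation}
where $v=(k,m)$. Since $k$ takes finitely many values, $H(k|Y)$ converges too. Our bounds on $S(\Gamma_j)$ will involve only $u_j$, which does not depend on $\eta$. We may thus use (\ref{hash}) with this limiting $Y$:
\begin{equation}\label{master}
\cE\ge l\log N-\sum_jS(\Gamma_j)-H(k|Y).
\end{equation}

Consider the operator
\[
\Lambda=\sum_{i=0}^{N-2}(\ket i-\ket{i+1})(\bra i-\bra{i+1}).
\]
Its eigenvalues are $4\sin^2(\pi i/2N)\ge4i/N^2$, with $i=0,\dots,N-1$, and
\begin{equation}\label{lap}
\Tr\Gamma_j\Lambda=(1-1/N)\,u_j\le u_j.
\end{equation}
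A measurement of $\Gamma_j$ in the eigenbasis of $\Lambda$ therefore gives a label $i$ with mean at most $N^2u_j/4$. Hence
\begin{equation}\label{SG}
S(\Gamma_j)\le g(N^2u_j/4).
\end{equation}

Next, $H(k|Y)\le H(v|Y)$. Apply Gibbs' inequality to the trial posterior proportional to $\varphi(Y-y_v)$. It gives
\begin{equation}\label{HY}
H(k|Y)\le\tfrac12\log(2\pi e\nu)+\E\log\sum_{v'}\varphi(Y-y_{v'}).
\end{equation}
It remains to choose the periods.

{\it One period.} In the regime of statement B we have $\delta\to0$ and $G\sqrt\delta\to\infty$. Take $l=1$, $\gamma=1/\sqrt G$, $N=\lfloor G-1\rfloor$ and $M\ge5/\delta$. Then $u_1\le\delta+\delta^2$. The variational principle for the free energy and (\ref{lap}) give
\[
S(\Gamma_1)\le\log\Tr e^{-\Lambda/2\delta}+\tfrac12(1+\delta)\log e.
\]
Comparing the trace with an integral and using Laplace's method, we find
\[
\begin{split}
\Tr e^{-\Lambda/2\delta}&\le1+\frac N\pi\int_0^\pi e^{-2\sin^2(s/2)/\delta}\,ds\\
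&=N\sqrt{\delta/2\pi}\,[1+o(1)].
\end{split}
\]
Since $N\le G-1$, the points $y_v$ are at least $\gamma$ apart. The sum in (\ref{HY}) is then at most $1/\gamma+2\varphi(0)$, so that
\[
H(k|Y)\le\log\bigl(G\sqrt{2\pi e\delta}+2\sqrt e\bigr).
\]
Substitution in (\ref{master}) yields
\begin{equation}\label{lowB}
\cE\ge\log\frac1{eG\delta}-o(1).
\end{equation}
This is the lower bound in (\ref{B}). It coincides with the rate known for Gaussian displacement noise of variance $G\delta$ \cite{HW}, as if the idlers had added nothing.

{\it Several periods.} With one period, $k$ is confused with the idler label $m$ at integer gain as soon as $N\ge G$. For lower gains we therefore use more digits. Let $l\ge2$, $2\le N<G$ and $M=16N$. Draw the $\gamma_j$ independently from the centred Gaussian law with standard deviation $\gamma_0=1/(4N\sqrt\nu)$. They are almost surely independent over the rationals, so (\ref{master}) may be averaged over them.

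By (\ref{u}), the average of $u_j$ is below $36/M^2$. By (\ref{SG}) and concavity, the average of $S(\Gamma_j)$ is below $g(9/256)<1/4$.

For given $v$ and $v'$, put $w=k-k'-(G-1)(m-m')$. The variable $Y-y_{v'}=Z+w\cdot\gamma$ is now Gaussian with variance $\nu+\gamma_0^2|w|^2$. The average of $\varphi(Y-y_{v'})$ is thus $[2\pi(2\nu+\gamma_0^2|w|^2)]^{-1/2}$. Jensen's inequality bounds the average of (\ref{HY}) by
\begin{equation}\label{avg}
\tfrac12\log e+\log(1+4N\nu\Sigma),\quad\Sigma=\max_v\sum_{v'\ne v}\frac1{|w|}.
\end{equation}

To estimate $\Sigma$, note that at most $(3t)^l$ integer vectors have maximum norm $\Vert\cdot\Vert_\infty\le t$ when $t\ge1$. The $i$th shortest nonzero vector thus has norm at least $i^{1/l}/3$. For any set of at most $n^l$ nonzero integer vectors, the inverse norms therefore sum to at most
\[
3\sum_{i\le n^l}i^{-1/l}\le6n^{l-1}.
\]
If $m'=m$, then $|w|\ge\Vert k-k'\Vert_\infty$. If $m'\ne m$, then
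\[
|w|\ge(G-1)\Vert m-m'\Vert_\infty-(N-1)\ge(G-N)\Vert m-m'\Vert_\infty.
\]
There are $N^l$ values of $k'$ and fewer than $(32N)^l$ values of $m'$. Consequently
\[
\Sigma\le6N^{l-1}+\frac{6N^l(32N)^{l-1}}{G-N}.
\]
Inserting this in (\ref{avg}) and (\ref{master}), and using $\nu\le G/4\nb$, we obtain
\begin{equation}\label{star}
\cE\ge-\log\left[\frac1{N^l}+\frac{6G}{\nb}+\frac{G\,(32N)^l}{5(G-N)\,\nb}\right]-\frac l4-1.
\end{equation}
No arithmetic condition on $G$ has been used.

For statement A take $l=\lfloor\log\nb/\log G\rfloor+1\ge2$ and $N=\lfloor\nb^{1/2l}\rfloor<\sqrt G$. We claim that $\cE\ge L-6l$. If $N=1$, then $L<l$ and the claim is trivial. Otherwise $N<G/2$ and $(2/3)^l\sqrt{\nb}\le N^l\le\sqrt{\nb}$. The bracket in (\ref{star}) is then at most
\[
\left[(3/2)^l+6+\tfrac25\,32^l\right]2^{-L}\le32^l\,2^{-L}.
\]
Hence $\cE\ge L-21l/4-1\ge L-6l$, which gives the lower bound in (\ref{A}).

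For statement C fix $G>2$ and let $N\ge2$ be the largest integer below $G$. Take $l=\lfloor\log\nb/\log(32N^2)\rfloor$. The bracket in (\ref{star}) is at most $N^{-l}$ times a constant that depends only on $G$. Therefore
\[
\cE\ge\frac{\log N-1/4}{2\log N+5}\,\log\nb-O(1),
\]
which is (\ref{C}).

\section{Amplification with arbitrary idlers}

We now show that no other idlers do essentially better. All states below have finite energy, so the entropies are finite.

{\it Bound from photon numbers.} Let $K$ be the complex result of heterodyne detection of $d_1$. Displace $c_1$ by $-\lambda K^*$, with $\lambda$ real. This does not change the entropy of $c_1$ for given $K$. Heterodyne detection gives antinormally ordered moments, so the mean photon number after the displacement is
\[
\mean{(c_1-\lambda d_1^\dagger)^\dagger(c_1-\lambda d_1^\dagger)}.
\]
By (\ref{amp}), $c_1-\lambda d_1^\dagger$ equals $a_1/\sqrt G$ for $\lambda=\sqrt{(G-1)/G}$. It equals $-b_1^\dagger/\sqrt{G-1}$ for $\lambda=\sqrt{G/(G-1)}$. Since $\frac12I(c_1\!:\!c_2|K)\le S(c_1|K)$, Eq.~(\ref{conv}) and the concavity of $g$ give
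\begin{equation}\label{het}
E_D(\rho)\le g\left(\min\left\{\frac{\nb}G,\frac{n_b+1}{G-1}\right\}\right),
\end{equation}
where $n_b=\mean{b_1^\dagger b_1}$.

This derivation applies to any input light. With vacuum idlers, in particular, no signal can keep more than $g[1/(G-1)]$ ebits. This tends to zero at high gain, as stated in the Introduction.

{\it An entropy estimate.} The other two bounds rest on the following fact. Let $\omega$ be a centred Gaussian state whose covariance matrix is diagonal, with entries $V_i$, in some linear phase-space coordinates $z_i$. Let $R_i$ be the corresponding quadratures and $D(z)$ the displacement operator. The convolution $F$ of the Wigner functions of $\omega$ and of any state $\sigma$ is a probability density. Indeed, $F(z)=\Tr M_z\omega$, where $M_z\propto D(z)^\dagger\sigma D(z)\ge0$ and $\int M_z\,dz=1$.

Differentiating the Gaussian Wigner function gives
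\[
\partial_iF=V_i^{-1}\,{\rm Re}\Tr M_zR_i\omega.
\]
By the Schwarz inequality, $(\partial_iF)^2\le V_i^{-2}F\Tr M_zR_i\omega R_i$. Integration bounds the Fisher information:
\[
J_i=\int(\partial_iF)^2/F\,dz\le1/V_i.
\]
This is a case of the Braunstein--Caves inequality \cite{BC}.

Adding independent Gaussian noise of variance $t$ to $z_i$ only replaces $V_i$ by $V_i+t$. By de Bruijn's identity $dh/dt=\frac12J_i\log e$ \cite{Stam}, the entropy of $F$ then grows by
\begin{equation}\label{fish}
\Delta h\le\tfrac12\log(1+t/V_i).
\end{equation}

{\it At most one half survives.} Let the idlers be independent and let $(G-1)\nb\ge1$. The second amplifier is a local channel, so $I(c_1\!:\!c_2)\le I(c_1\!:\!a_2)$. The right side is convex in $\sigma_1$, and it suffices to bound it for pure $\sigma_1$. The state of $c_1d_1a_2$ is then pure, and
\begin{equation}\label{mi}
I(c_1\!:\!a_2)=g(\nb)+S(c_1)-S(d_1).
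\end{equation}

The mode $a_1$ is thermal, with quadrature variance $V=\nb+1/2$. Let $F_s$ be the Wigner function of $\sigma_1$ convolved with a Gaussian of variance $s$ in each quadrature. For $s\ge1/2$ it is a density of the type just considered. Put
\[
s_1=\frac{(G-1)V-1/2}{G},\qquad s_2=\frac{GV+1/2}{G-1},
\]
so that $1/2\le s_1<s_2$. By (\ref{amp}), the Husimi function of $c_1$ is $F_{s_2}$, reflected and dilated by $\sqrt{G-1}$. The Glauber--Sudarshan function of $d_1$ is $F_{s_1}$, dilated by $\sqrt G$.

The Berezin--Lieb inequalities \cite{BL} bound $S+\log2\pi$ from above by the entropy of the Husimi function. They bound it from below by the entropy of the Glauber--Sudarshan function, when the latter is nonnegative. Using (\ref{fish}) for both quadratures,
\[
\begin{split}
S(c_1)-S(d_1)&\le h(F_{s_2})-h(F_{s_1})+\log\frac{G-1}G\\
&\le\log\frac{(G-1)s_2}{Gs_1}.
\end{split}
\]
Equations (\ref{conv}) and (\ref{mi}) now give
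\begin{equation}\label{half}
\cE\le\frac12\,g(\nb)+\frac12\log\frac{GV+1/2}{(G-1)V-1/2}.
\end{equation}

For $G\ge2$ and $\nb\ge2$ the last fraction is at most $11/4$. Hence $\cE\le\frac12\log\nb+2$, which completes statement C. For $G\le\nb$, Eq.~(\ref{het}) gives also $\cE\le\log(\nb/G)+2$. This completes statement A.

{\it The constant at high gain.} Now let $\sigma$ be any joint state of the idlers. The state $\rho_0$ is centred and Gaussian, so
\[
\chi_{\rho_0}(\sqrt G\,\xi)=\chi_{\rho_0}(\xi)\,\chi_{\rho_0}(\sqrt{G-1}\,\xi).
\]
Equation (\ref{chi}) then shows that
\begin{equation}
\rho=\E\,D(X)\rho_0D(X)^\dagger.
\end{equation}
Here the density of $X/\sqrt{G-1}$ is the convolution of the Wigner functions of $\sigma^T$ and $\rho_0$.

Use the coordinates (\ref{quad}) and write $X=(X_1,X_2)$, where $X_1$ consists of the $Q$ and $P$ components. Let $U$ and $U'$ be independent centred Gaussian vectors in this plane, with variances $\epsilon$ and 1 per component. Define
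\[
K=(K_1,X_2)=(X_1+U,X_2),\quad X'=(K_1+U',X_2).
\]
With $\nu'=(G-1)\delta$, two applications of (\ref{fish}) give
\begin{equation}\label{hK}
h(K)-h(X)\le\log(1+\epsilon/\nu').
\end{equation}

The random displacement $U'$ turns $\rho_0$ into a Gaussian state with variances $1+\delta$, $1+\delta$, $1/\delta$, $1/\delta$. None is below the vacuum level, so this state is a mixture of products of coherent states. Hence $\omega=\E\,D(X')\rho_0D(X')^\dagger$ is separable. We use it in (\ref{conv}), as is done for Gaussian noise in Ref.~\cite{PLOB}.

By monotonicity, $S(\rho\Vert\omega)$ is at most the classical relative entropy between the laws of $(X,K_1)$ and $(X',K_1)$. The first law has entropy $h(X)+h(U)$. The density of the second is that of $K$ times the unit Gaussian density of $X_1'-K_1$. Therefore
\[
S(\rho\Vert\omega)\le h(K)-h(X)-h(U)+\log2\pi+\epsilon\log e,
\]
where $h(U)=\log(2\pi e\epsilon)$. Inserting (\ref{hK}) and choosing $\epsilon=\sqrt{\nu'}$, we arrive at
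\begin{equation}\label{upB}
E_D(\rho)\le\log\frac1{e(G-1)\delta}+2\sqrt{(G-1)\delta}\,\log e.
\end{equation}
In the regime of statement B we have $G\to\infty$, $G\delta\to0$ and $4\nb\delta\to1$. Equations (\ref{lowB}) and (\ref{upB}) then agree up to $o(1)$, which proves (\ref{B}).

The protection has a price. By (\ref{het}), keeping $E\gg1$ ebits requires idlers with at least of the order of $G\,2^E$ photons. The combs (\ref{comb}) are bright, and we have not minimized their energy. Although the gain is the same in every quadrature, the added noise is large and not symmetric in phase. The correlations survive in periodic functions of $Q'$ and $P'$, not in their variances. Losses, the range $1<G<2$ and the exact surviving fraction at a fixed gain are not determined here.

\end{document}
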